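\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\def\cM{\mathcal{M}}
\def\cE{\mathcal{E}}
\def\e{\epsilon}
\DeclareMathOperator{\cl}{cl}

\begin{document}
\title{Packing common bases of matroids of bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Packing common bases of two matroids is intractable in general, by a theorem of B\'erczi and Schwarcz. We settle the case of bounded rank. Given independence oracles for $q$ matroids of rank $k$ on $n$ elements, we find a largest family of disjoint common bases deterministically in time $f(q,k)\,n\log n$, where $f$ is doubly exponential. As a consequence, the chromatic number of the intersection of the matroids can be computed exactly in time $f(q,k)\,n\log^2 n$.

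We also show that every packing that is not optimal can be improved by exchanging a bounded number of bases, and that the packing number is within an additive constant of its fractional relaxation. Constructions of rank three show that none of our three bounds can be lowered by an exponential; for the running time this assumes the Exponential Time Hypothesis.
\end{abstract}
\maketitle

\section{Introduction}

Let $\cM_1,\dots,\cM_q$ be matroids on the same ground set $V$ of size $n$. A subset of $V$ is a \emph{common independent set} if it is independent in every $\cM_a$, and a \emph{common base} if it is a base of every $\cM_a$. For $k\ge2$, the common independent sets of size $k$ are the edges of a $k$-uniform hypergraph $H$ on $V$, which we call a \emph{$q$-matroidal $k$-graph}. If all the matroids have rank $k$, then a matching of $H$ is the same thing as a family of disjoint common bases. We write $\nu(H)$ for the largest size of a matching. We write $\nu^*(H)$ for the largest total weight of a \emph{fractional matching}, that is, of a nonnegative weighting of the edges that puts weight at most one on each vertex.

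Disjoint bases of one matroid can be packed optimally in polynomial time by the work of Edmonds \cite{Ed}. The problem for two matroids contains bipartite edge colouring and the packing of arborescences, and both Rota's basis conjecture and Woodall's conjecture on dijoins can be phrased in its terms; see \cite{BS,HKL}. Davies and McDiarmid \cite{DM} determined when two strongly base orderable matroids have a partition into common bases. For arbitrary matroids, B\'erczi and Schwarcz \cite{BS} proved that deciding whether there is a partition into two common bases needs more than polynomially many oracle calls and has NP-hard special cases. The problem stays NP-hard for a graphic matroid and a partition matroid \cite{BCK,HKK}.

These results raise the question of which classes of matroids are tractable \cite{BSY}. The hard instances have unbounded rank, so they leave open the case of bounded rank, in which the number of bases to be packed can be linear in $n$. The known general results do not cover this case. Aharoni and Berger \cite{AB} and Berger and Guo \cite{BG} bound the number of common independent sets needed to cover $V$, and Arndt, Moseley, Pruhs, Swamy and Zlatin \cite{AMPSZ} give approximation algorithms for it. The exact parameterized algorithms of Huang and Ward \cite{HW} and of Fomin, Golovach, Panolan, Philip and Saurabh \cite{FGPPS} find one common independent set or a bounded number of them. The algorithms of Keevash, Knox and Mycroft \cite{KKM} and Han \cite{Han} for perfect matchings in $k$-graphs need a large minimum codegree, and a matroidal $k$-graph may have minimum codegree zero. We know of no earlier polynomial-time algorithm even for two arbitrary matroids of rank three.

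We show that the problem is fixed-parameter tractable in the rank and the number of matroids. No representation is needed: the matroids are given by independence oracles, and an oracle call counts as one step. In fact only the size of the sets being packed has to be bounded, and the ranks may be arbitrary. Throughout, $f(q,k)$ stands for a function of the form $2^{2^{O(qk^3\log(qk))}}$.

\begin{theorem}[Main Result]\label{thm:main}
There is a deterministic algorithm that finds a maximum matching in a $q$-matroidal $k$-graph on $n$ vertices in time $f(q,k)\,n\log n$.
\end{theorem}

The \emph{chromatic number} of $\cM_1\cap\dots\cap\cM_q$ is the least number of common independent sets that partition $V$.

\begin{corollary}\label{cor}
Given $q$ loopless matroids on $V$, a partition of $V$ into the least number of common independent sets of size at most $k$ can be found in time $f(q,k)\,n\log^2n$. In particular, this gives the chromatic number whenever one of the matroids has rank at most $k$.
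\end{corollary}

\begin{proof}
For $n/k\le D\le n$, add $kD-n$ new elements that are coloops of every matroid. The resulting $k$-graph has a perfect matching exactly when $V$ splits into at most $D$ common independent sets of size at most $k$. Now apply Theorem~\ref{thm:main} within a binary search for $D$.
\end{proof}

The proof also shows that local search with a bounded radius is exact, and that the linear relaxation has a bounded additive error.

\begin{theorem}\label{thm:structure}
Let $H$ be a $q$-matroidal $k$-graph.
\begin{enumerate}[(i)]
\item If a matching $M$ of $H$ is not maximum, then there is a larger matching $M'$ with $|M\setminus M'|\le f(q,k)$.
\item We have $\nu(H)\ge\nu^*(H)-2^{O(qk^3\log(qk))}$.
\end{enumerate}
\end{theorem}

The number of exponentials in each of these bounds is correct, already for $k=3$. We derive this from the next fact, a variant of Alon's result \cite{Alon} on covering graphs by equivalence relations.

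\begin{fact}\label{fact:rep}
For fixed $\Delta\ge1$, every $3$-graph $G$ with $N$ vertices and maximum degree at most $\Delta$ is $q$-matroidal for some $q=O(\log N)$. The matroids can be taken to be partition matroids, and can be constructed in polynomial time.
\end{fact}

\begin{proof}
Let $J$ be the graph of pairs that lie in an edge of $G$. Colour its vertices with $4\Delta^2+1$ colours so that distinct vertices at distance at most two get different colours. For two colours $i\ne j$, the subgraph of $J$ induced by these colours has components of order at most two. Label these components by distinct strings of $\lceil\log_2N\rceil$ bits.

For each bit position and each map $\phi:\{0,1\}\to\{i,j\}$, let $I$ consist of the vertices of this subgraph whose colour is the image under $\phi$ of that bit of their label. No such set $I$ contains an edge of $J$. Every nonadjacent pair lies in some $I$, because its vertices are in different components. For each $I$, take the partition matroid that allows at most one element of $I$. The common independent triples are now the triangles of $J$.

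The triangles that are not edges of $G$ split greedily into $O(\Delta^2)$ families of disjoint triples. For each family, add the partition matroid that allows at most two elements of each triple.
\end{proof}

Three-dimensional matching is NP-complete for maximum degree three \cite[Problem SP1]{GJ}. By Fact~\ref{fact:rep}, a running time of $2^{2^{o(q)}}n^{O(1)}$ for $k=3$ would solve it in time $2^{N^{o(1)}}$, contrary to the Exponential Time Hypothesis. Next, a disjoint union of $N/4$ complete $3$-graphs of order four has $\nu^*-\nu=N/12$. So the error in Theorem~\ref{thm:structure}~(ii) can be $2^{\Omega(q)}$.

For Theorem~\ref{thm:structure}~(i), take vertices $b,c$ and $u_i,v_i$ for $0\le i\le N+2$, where $u_i=v_i$ exactly when $i\ge N$. Let $G$ have the edges
\[
\{v_0,b,c\},\qquad e_i=\{u_i,u_{i+1},u_{i+3}\},\qquad e_i'=\{v_i,v_{i+1},v_{i+3}\}\qquad(0\le i<N).
\]
There is a unique real weighting $y$ of these edges that has sum $1$ at each of $u_0,b,c$ and sum $0$ at every other vertex. It gives weight $1$ to $\{v_0,b,c\}$ and satisfies $y(e_i)=-y(e_i')=(-1)^iz_i$, where $z_0=z_1=z_2=1$ and $z_i=z_{i-1}+z_{i-3}$. Write $y=y^+-y^-$ for its positive and negative parts.

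Apply Fact~\ref{fact:rep} to $G$ and replace each vertex $v$ by $\sum_{e\ni v}y^+(e)$ parallel copies. The resulting $3$-graph has a perfect matching with $y^+(e)$ copies of each edge $e$. It also has a matching $M$ with $y^-(e)$ copies of each $e$, which misses one copy of each of $u_0,b,c$. Every larger matching is perfect, so it has the multiplicities $y^+$ by the uniqueness of $y$. It therefore shares no edge with $M$, and $|M|=2^{\Omega(N)}=2^{2^{\Omega(q)}}$.

These examples concern the dependence on $q$. For $q=2$ the dependence on $k$ in Theorem~\ref{thm:main} cannot be polynomial, by \cite{BS}, but we do not know whether a single exponential suffices.

\medskip
We now describe the components of the proof. Truncating the matroids to rank at most $k$ does not change $H$, so \emph{from here on all matroids have rank at most $k$}. Set
\begin{equation}\label{eq:const1}
\e:=\frac1{6qk^2},\qquad L:=\frac k\e,\qquad m:=\big(2qkL^{k-1}\big)^{qk^2},
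\end{equation}
and
\begin{equation}\label{eq:const2}
d:=km+1,\qquad \Gamma:=(2kd+1)^d,\qquad C:=4(k+1)m\Gamma,\qquad T:=C^{2m+1}.
\end{equation}
Thus $m=2^{O(qk^3\log(qk))}$ and $T=2^{m^{O(1)}}$.

We order the vertices in each edge of a matching arbitrarily, so that the edge becomes a $k$-tuple $e=(e(1),\dots,e(k))$. A vertex is regarded as a $1$-tuple. Let $Y$ be a set of $\ell$-tuples, where $\ell\in\{1,k\}$. A \emph{test} is a choice of a flat $F_{a,j}$ of $\cM_a$ for each $a\in[q]$ and $j\in[\ell]$. A tuple $y$ \emph{passes} the test if $y(j)\notin F_{a,j}$ for all $a$ and $j$. We say that $R\subseteq Y$ \emph{represents} $Y$ if every test that is passed by $p$ members of $Y$ is passed by at least $\min\{p,T\}$ members of $R$.

Theorems~\ref{thm:main} and~\ref{thm:structure} follow from the next three results. The first is obtained by the branching method of Huang and Ward \cite{HW}.

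\begin{theorem}[Representatives]\label{thm:rep}
Every set $Y$ of $\ell$-tuples, where $\ell\in\{1,k\}$, is represented by a subset of size at most $mT$. Such a subset can be found in time $(mT)^{O(1)}(|Y|+1)$.
\end{theorem}

\begin{theorem}[Absorption]\label{thm:abs}
Let $M$ be a matching in a $q$-matroidal $k$-graph $H$. Suppose that $R$ represents $M$ and $R'$ represents $V\setminus V(M)$, and let $X:=V(R)\cup R'$. If $M$ is not maximum, then $\nu(H[X])>|R|$.
\end{theorem}

\begin{theorem}[Rounding]\label{thm:round}
Every $q$-matroidal $k$-graph $H$ on $n\ge2$ vertices satisfies $\nu(H)\ge\nu^*(H)-m^3$, and a maximum matching of $H$ can be found in time $n^{m^{O(1)}}$.
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:structure}]
Given a matching $M$, choose $R$ and $R'$ by Theorem~\ref{thm:rep}, so that $|X|\le(k+1)mT$. If $M$ is not maximum, then by Theorem~\ref{thm:abs} we can enlarge it by replacing $R$ with a maximum matching of $H[X]$. This proves Theorem~\ref{thm:structure}~(i), and (ii) is part of Theorem~\ref{thm:round}.

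The algorithm starts with $M=\emptyset$ and repeats this replacement until $\nu(H[X])=|R|$, at which point $M$ is maximum. There are at most $n/k+1$ rounds. As $H[X]$ is $q$-matroidal, Theorem~\ref{thm:round} finds its maximum matching in time $2^{m^{O(1)}}$.

It remains to maintain $R$ and $R'$. If $R_1$ and $R_2$ represent disjoint sets $Y_1$ and $Y_2$, then by definition every set that represents $R_1\cup R_2$ also represents $Y_1\cup Y_2$. We keep two balanced binary trees with leaves indexed by $V$. In the first, the leaf $v$ stores the edge $e\in M$ with $e(1)=v$, if there is one. In the second, it stores $v$ if $v$ is uncovered. Each internal node stores at most $mT$ tuples that represent the union of the sets at its children, so the two roots supply $R$ and $R'$. A round changes only leaves indexed by $X$. By Theorem~\ref{thm:rep}, the trees can be built in time $2^{m^{O(1)}}n$ and updated in time $2^{m^{O(1)}}\log n$ per round.
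\end{proof}

In Section~2 we prove Theorem~\ref{thm:rep} and our main tool, Lemma~\ref{lem:generic}. It splits any matching into at most $m$ parts, within each of which the vertices in a given position can almost always be substituted for one another. Section~3 combines this with a zero-sum argument to prove Theorem~\ref{thm:abs}. Section~4 combines it with the rounding of a linear program to prove Theorem~\ref{thm:round}.

\medskip
\noindent\textbf{Notation}:
We write $[t]:=\{1,\dots,t\}$, and $r_a$ and $\cl_a$ for the rank function and the closure operator of $\cM_a$. Every flat is the closure of at most $k$ elements, so $\cM_a$ has at most $(n+1)^k$ flats. A \emph{list} is a finite family in which repeated entries count as different members. For a list $Y$ of tuples, its $j$th \emph{column} is the set $Y(j):=\{y(j):y\in Y\}$. The subgraph of $H$ induced on $X$ is $H[X]$.

\section{Generic lists and representatives}

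The following observation is immediate from the definitions.

\begin{fact}\label{fact:swap}
Let $g$ be an edge of $H$ and let $v\in g$. Then $(g\setminus\{v\})\cup\{u\}$ is an edge if and only if $u$ lies in none of the $q$ flats $\cl_a(g\setminus\{v\})$. In particular, none of these flats contains $v$.
\end{fact}

A nonempty list $B$ of $\ell$-tuples is \emph{generic} if, for all $a\in[q]$ and $j\in[\ell]$ and every flat $F$ of $\cM_a$ that does not contain $B(j)$, at most $\e|B|$ members $y\in B$ satisfy $y(j)\in F$. A list with one member is always generic.

\begin{lemma}[Partition lemma]\label{lem:generic}
Every list $Y$ of $\ell$-tuples, where $\ell\in\{1,k\}$, can be partitioned into at most $m$ generic lists.
\end{lemma}

\begin{proof}
Let $\rho_{a,j}:=r_a(Y(j))$, let $h:=\sum_{a,j}\rho_{a,j}\le qk^2$, and let $K:=2qkL^{k-1}$. We show by induction on $h$ that $K^h$ parts suffice. We may assume $Y\ne\emptyset$. If $h=0$, then every flat contains every column, so $Y$ is generic.

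Let $h>0$. Call $W\subseteq Y$ \emph{regular} if $|W|=L$ and, for all $a$ and $j$, every $S\subseteq W$ with $|S|\le\rho_{a,j}$ satisfies $r_a(S(j))=|S|$. Let $Z$ be the union of a maximal family of disjoint regular sublists.

If $Z$ is nonempty, then it is generic. Indeed, let $F$ be a flat of $\cM_a$ that does not contain $Z(j)$. The $j$th entries of any $\rho_{a,j}$ members of a regular list span $Y(j)$. Hence fewer than $\rho_{a,j}\le k=\e L$ members of each regular list have their $j$th entry in $F$. Summing over the family gives at most $\e|Z|$ such members of $Z$.

Now choose distinct members $y_1,y_2,\dots$ of $Y\setminus Z$ for as long as possible, subject to
\[
y_i(j)\notin\cl_a(S(j))\quad\text{for all $a,j$ and all $S\subseteq\{y_1,\dots,y_{i-1}\}$ with $|S|<\rho_{a,j}$}.
\]
If we could choose $L$ members, they would form a regular list, contradicting maximality. So the process stops after $t<L$ choices. Every other member of $Y\setminus Z$ then belongs to one of the lists
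\[
\{y\in Y:\ y(j)\in\cl_a(S(j))\},\qquad S\subseteq\{y_1,\dots,y_t\},\quad |S|<\rho_{a,j}.
\]
There are at most $qkL^{k-1}$ of these lists, and each has a smaller value of $h$ than $Y$. Assign each remaining member to one list that contains it, and apply the induction hypothesis to the resulting parts. Together with $Z$ and the singletons $\{y_1\},\dots,\{y_t\}$, this gives at most $L+qkL^{k-1}K^{h-1}\le K^h$ generic lists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rep}]
We first mark at most $m$ tuples so that every test passed by a member of $Y$ is passed by a marked one. To do this we grow a rooted tree. Each node carries independent sets $I_{a,j}$ of $\cM_a$ for $a\in[q]$ and $j\in[\ell]$, and these are empty at the root. At a node, we search for $y\in Y$ with $y(j)\notin\cl_a(I_{a,j})$ for all $a$ and $j$. If there is none, the node is a leaf. Otherwise we mark one such $y$ and create a child for each pair $(a,j)$, by adding $y(j)$ to $I_{a,j}$. Since $|I_{a,j}|\le k$, the tree has depth at most $qk^2$. Hence it has at most $(qk+1)^{qk^2}\le m$ nodes.

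Suppose that $y^*\in Y$ passes the test $(F_{a,j})$. Take a deepest node with $I_{a,j}\subseteq F_{a,j}$ for all $a$ and $j$; the root has this property. The tuple $y^*$ is a candidate at this node, so some $y$ is marked there. If $y(j)\in F_{a,j}$ for some $a$ and $j$, then the corresponding child contradicts our choice of node. Thus $y$ passes the test.

Run this procedure $T$ times, each time on the tuples that are not yet marked, and let $R$ be the set of all marked tuples. For any test, each run marks a new passing tuple as long as an unmarked one remains. So $R$ represents $Y$, and $|R|\le mT$. Each node needs at most $qk|Y|$ oracle calls, which gives the time bound.
\end{proof}

\section{Absorbing an augmentation: proof of Theorem~\ref{thm:abs}}

The representatives serve as an absorbing matching in the sense of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. As in the lattice arguments of \cite{Han,KKM}, we first record only how many vertices each edge has in each of a bounded number of sets. At this level an augmentation can be shortened by the next lemma. Its derivation from the Steinitz lemma is standard in integer programming; see \cite{EHK}.

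\begin{lemma}\label{lem:steinitz}
Every list of vectors in $\{-k,\dots,k\}^d$ with sum zero can be partitioned into lists with sum zero, each having at most $\Gamma$ members.
\end{lemma}

\begin{proof}
It suffices to bound the length of a minimal nonempty list with sum zero. Grinberg and Sevast'yanov \cite{GS} proved that, for any norm on $\mathbb R^d$, vectors of norm at most one with sum zero can be ordered so that all partial sums have norm at most $d$. So our list has an ordering with all partial sums in $\{-kd,\dots,kd\}^d$. By minimality its nonempty partial sums are distinct, so there are at most $\Gamma$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
By Lemma~\ref{lem:generic}, partition each of $M$ and $V\setminus V(M)$ into at most $m$ generic parts. The size of a part is its number of edges or vertices, respectively. One of the $2m+1$ intervals $(C^i,C^{i+1}]$, $0\le i\le2m$, contains the size of no part; write it as $(\lambda,C\lambda]$. Call a part \emph{small} if its size is at most $\lambda$, and \emph{large} otherwise.

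Let $M_0$ be the union of the small parts of $M$, and let $B_1,\dots,B_b$ be its large parts. Let $S$ consist of $V(M_0)$ and the vertices in the small parts of $V\setminus V(M)$. Put $w:=(|M_0|+1)\Gamma$. Since $|M_0|\le m\lambda$, we have $w\le2m\lambda\Gamma$, and \eqref{eq:const2} gives
\begin{equation}\label{eq:room}
T\ge C\lambda\ge2(k+1)w.
\end{equation}

Call a list \emph{replaceable} if it is a large part, a single edge of $M\setminus R$, or a single vertex of $V\setminus(V(M)\cup R')$.

\begin{claim}\label{clm:pass}
Let $B$ be replaceable, and let $(F_{a,j})$ be a test with $B(j)\not\subseteq F_{a,j}$ for all $a$ and $j$. Then the test is passed by at least $(k+1)w$ members of $R$ if $B$ consists of edges, and of $R'$ if $B$ consists of vertices.
\end{claim}

\begin{proof}
If $B$ is a large part, then it is generic, so at least $(1-qk\e)|B|\ge C\lambda/2$ of its members pass. Hence at least $\min\{C\lambda/2,T\}$ representatives pass. Otherwise the single member of $B$ passes and is not a representative, which forces at least $T$ representatives to pass. In both cases \eqref{eq:room} gives the claim.
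\end{proof}

\medskip
\noindent\emph{Step 1. Find a short augmentation with repetitions allowed.}
\smallskip

Let $\cE$ be a list of edges of $H$, not necessarily disjoint. For $i\in[b]$, let
\[
y_i(\cE):=\max_{j\in[k]}\ \sum_{g\in\cE}|g\cap B_i(j)|.
\]
Call $\cE$ \emph{profitable} if it covers each vertex of $S$ at most once and
\begin{equation}\label{eq:profit}
|\cE|>|M_0|+\sum_{i\in[b]}y_i(\cE).
\end{equation}
A matching $\cE$ larger than $M$ is profitable, because it has $y_i(\cE)\le|B_i|$. We show that it has a profitable sublist with at most $w$ members.

Consider vectors with one coordinate for each column $B_i(j)$ and one last coordinate. There are $kb+1\le d$ coordinates. Take the following vectors:
\begin{enumerate}[(a)]
\item for each $g\in\cE$, the vector with entries $|g\cap B_i(j)|$ and last entry $1$;
\item for each $i$, exactly $y_i(\cE)$ copies of the vector that equals $-1$ at the columns of $B_i$ and at the last coordinate, and $0$ elsewhere;
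\item for each column $B_i(j)$, exactly $y_i(\cE)-\sum_{g\in\cE}|g\cap B_i(j)|$ copies of its unit vector;
\item exactly $|\cE|-\sum_iy_i(\cE)$ copies of the negative of the last unit vector.
\end{enumerate}
Their sum is zero, and by \eqref{eq:profit} there are at least $|M_0|+1$ vectors of type (d). Apply Lemma~\ref{lem:steinitz}, and keep the parts that contain one of $|M_0|+1$ chosen vectors of type (d). We keep at most $w$ vectors, and their sum is zero.

Let $\cE'$ consist of the edges whose vectors are kept, and let $y_i'$ count the kept vectors of type (b) for $B_i$. The column coordinates give $y_i(\cE')\le y_i'$, and the last coordinate gives $|\cE'|\ge\sum_iy_i'+|M_0|+1$. So $\cE'$ is profitable. From now on we call it $\cE$, so that $|\cE|\le w$.

\medskip
\noindent\emph{Step 2. Move the augmentation into $X$.}
\smallskip

An \emph{occurrence} is a pair consisting of a member of $\cE$ and one of its vertices. Occurrences of vertices in $S\cap X$ are \emph{fixed}. We shall replace the vertex in every other occurrence exactly once. During this process we also add members to the list. Its members may intersect, but each remains an edge of $H$ at all times.

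First consider an occurrence $(g,v)$ that is not fixed and has $v\notin V(M)$. Either $v$ is in a large part or $v\notin R'$, so $v$ belongs to a replaceable list. By Fact~\ref{fact:swap} and Claim~\ref{clm:pass}, at least $(k+1)w$ vertices of $R'$ can replace $v$ in $g$. At most $kw$ vertices occur in the list, so we can choose one that does not. We treat all such occurrences in turn.

The remaining occurrences that are not fixed have their vertices in $V(M)$, and we arrange them in \emph{groups}. For each $i\in[b]$, split the occurrences of vertices of $V(B_i)$ into $y_i(\cE)$ groups, each with at most one occurrence from each column of $B_i$. We say that these groups \emph{belong to} $B_i$. For each $e\in M_0\setminus R$, let the occurrences of vertices of $e$ form one group, possibly empty, which belongs to $\{e\}$. It also has at most one occurrence from each column, since $e\subseteq S$. The number of groups is
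\[
\gamma:=|M_0\setminus R|+\sum_{i\in[b]}y_i(\cE),
\]
and \eqref{eq:profit} gives $\gamma<w$ and $|M_0|<w$.

We process the groups one at a time. Suppose that the current group belongs to the replaceable list $B$. Choose any $e\in B$ and add $k-1$ copies of $e$ to the list. Form a $k\times k$ array of occurrences, with rows $0,\dots,k-1$ and columns $1,\dots,k$, as follows. Position $(0,j)$ holds the occurrence in the group whose vertex lies in $B(j)$, and is blank if there is none. For $t\ge1$, position $(t,j)$ holds the occurrence of $e(j)$ in the $t$th new copy of $e$.

For $c=1,\dots,k$ in turn, consider the diagonal of positions $(t,j)$ with $t+j\equiv c\pmod k$. It has one position in each row, so its occurrences lie in \emph{different} members of the list. It also has one position in each column, and we use these to define a test. If the position in column $j$ holds a vertex $v$ of the current member $g$, let $F_{a,j}:=\cl_a(g\setminus\{v\})$. If it is blank, let $F_{a,j}:=\cl_a(\emptyset)$. No $F_{a,j}$ contains $B(j)$: in the first case $v\in B(j)\setminus F_{a,j}$, and in the second case $B(j)$ contains no loops.

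By Claim~\ref{clm:pass}, at least $(k+1)w>|M_0|+k\gamma$ edges of $R$ pass this test. Choose one, say $e'$, that is not in $M_0$ and has not been chosen for an earlier diagonal of any group. For each position of the diagonal that is not blank, replace its vertex by $e'(j)$, where $j$ is its column. Each affected member changes in only one vertex, so it remains an edge by Fact~\ref{fact:swap}.

Let $N$ be the list obtained after all groups have been processed. Its fixed occurrences have distinct vertices, all in $S\cap X$. The newly chosen vertices of $R'$ differ from these and from each other. Every other occurrence has a vertex $e'(j)$ with $e'\in R\setminus M_0$, and no pair $(e',j)$ is used twice. Therefore $N$ is a matching of $H[X]$.

The matching $N$ has $|\cE|+(k-1)\gamma$ edges, where $|\cE|$ is the size of the list at the end of Step~1. It meets at most $|M_0\cap R|+k\gamma$ edges of $R$. The difference of these numbers is
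\[
|\cE|-\gamma-|M_0\cap R|=|\cE|-|M_0|-\sum_{i\in[b]}y_i(\cE)>0.
\]
Hence $N$, together with the edges of $R$ that it does not meet, is a matching of $H[X]$ larger than $R$.
\end{proof}

\section{Proof of Theorem~\ref{thm:round}}

We describe a large generic list of edges only by its size and the flats spanned by its columns. We then show that a matching can be recovered from such descriptions by linear programming.

Let $s_0:=m/\e$, which is an integer with $2k^2\le s_0\le m^2$. A \emph{shape} consists of an integer $s$ with $s_0\le s\le n$, called its \emph{size}, and a flat $F_{a,j}$ of $\cM_a$ for each $a\in[q]$ and $j\in[k]$. An ordered edge $e$ of $H$ \emph{fits} the shape if $e(j)\in F_{a,j}$ for all $a$ and $j$.

A \emph{plan} is a list of at most $m$ shapes, and its \emph{value} is the sum of their sizes. Write $s_i$ and $F^i_{a,j}$ for the data of its $i$th shape, and let $G_{i,j}$ be the set of all vertices $e(j)$ such that $e$ fits that shape. The plan is \emph{feasible on} $W\subseteq V$ if there are reals $x_{v,i,j}\ge0$, equal to zero unless $v\in W\cap G_{i,j}$, such that
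\begin{align}
\sum_{i,j}x_{v,i,j}&\le1&&\text{for every $v$},\label{eq:lp1}\\
\sum_{v}x_{v,i,j}&=s_i&&\text{for all $i,j$},\label{eq:lp2}\\
\sum_{v\in F}x_{v,i,j}&\le\e s_i&&\text{for all $i,j,a$ and every flat $F\not\supseteq F^i_{a,j}$ of $\cM_a$}.\label{eq:lp3}
\end{align}
This linear program can be constructed and solved in time $n^{m^{O(1)}}$.

\begin{fact}\label{fact:plan}
Let $D\ge1$ be an integer and let $b\le m$. Suppose that $B_1,\dots,B_b$ are generic lists of ordered edges of $H[W]$, each with at least $Ds_0$ members, which together cover each vertex at most $D$ times. Then some plan of value $\sum_i\lfloor|B_i|/D\rfloor$ is feasible on $W$.
\end{fact}

\begin{proof}
Let $s_i:=\lfloor|B_i|/D\rfloor$ and $F^i_{a,j}:=\cl_a(B_i(j))$, so that every member of $B_i$ fits the $i$th shape. Put
\[
x_{v,i,j}:=\frac{s_i}{|B_i|}\,\big|\{e\in B_i:e(j)=v\}\big|.
\]
Then \eqref{eq:lp1} holds because $s_i/|B_i|\le1/D$. Equation \eqref{eq:lp2} is clear, and \eqref{eq:lp3} holds because $B_i$ is generic.
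\end{proof}

The next lemma gives a converse. Its first step is the pipage rounding of Ageev and Sviridenko \cite{AS}, guided by a concave potential as in \cite{HO}. Its last step is the switching argument behind the degree theorem of Daykin and H\"aggkvist \cite{DH}.

\begin{lemma}\label{lem:plan}
If a plan is feasible on $W$, then $H[W]$ has a matching whose size is the value of the plan. Given the plan and $W$, this matching can be found in time $n^{m^{O(1)}}$.
\end{lemma}

\begin{proof}
Compute a rational solution $x$ of \eqref{eq:lp1}--\eqref{eq:lp3}.

\medskip
\noindent\emph{Step 1. Round the solution.}
\smallskip

We find disjoint sets $U_{i,j}\subseteq W\cap G_{i,j}$ of size $s_i$ such that
\begin{equation}\label{eq:spread}
|U_{i,j}\cap F|\le3\e s_i\quad\text{for every $a$ and every flat $F\not\supseteq F^i_{a,j}$ of $\cM_a$}.
\end{equation}
Let $P_{i,j,a}(x)$ be the sum of $\prod_{t=1}^mx_{v_t,i,j}$ over all sequences $v_1,\dots,v_m$ of distinct vertices with $r_a(\{v_1,\dots,v_m\})<r_a(F^i_{a,j})$. Define
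\[
\Phi(x):=\sum_{i,j,a}\frac{P_{i,j,a}(x)}{(2\e s_i)^m}.
\]
In such a sequence, fewer than $k$ terms increase the rank of their predecessors. Every other term lies in the closure of its predecessors, which is a flat not containing $F^i_{a,j}$. Fix the positions at which the rank increases, and sum over the terms from last to first. By \eqref{eq:lp2} and \eqref{eq:lp3}, this gives
\[
P_{i,j,a}(x)\le\sum_{t<k}\binom mt s_i^t(\e s_i)^{m-t}\le(m/\e)^k(\e s_i)^m.
\]
There are at most $mkq\le m^2$ triples $(i,j,a)$, and $m/\e\le m^2$. Hence $\Phi(x)\le m^{2k+2}2^{-m}<1$, where the last inequality follows from $m\ge16^k$.

Regard $x$ as a weighting of the complete bipartite graph between $W$ and the set of pairs $(i,j)$. Add one extra node to the second side, joined to each $v\in W$ with weight $1-\sum_{i,j}x_{v,i,j}$. Now the total weight at every node is an integer. So if some weights are not integers, then the corresponding edges contain a cycle.

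Add $\theta$ and $-\theta$ alternately to the weights along this cycle, which preserves all totals. Each $P_{i,j,a}$ is multilinear with nonnegative coefficients. Either none of its variables changes, or exactly two change, in opposite directions. Thus $\Phi$ is concave in $\theta$ on the interval on which all weights remain in $[0,1]$. At one of the two endpoints, $\Phi$ is no larger than at $\theta=0$, and at least one more weight is an integer.

After at most $(km+1)n$ such moves we reach a $0/1$ vector $x$ that satisfies \eqref{eq:lp1}, \eqref{eq:lp2} and $\Phi(x)<1$. The moves preserve any common denominator of the weights, so they take time $n^{m^{O(1)}}$. Let $U_{i,j}:=\{v:x_{v,i,j}=1\}$.

Suppose that a flat $F$ violates \eqref{eq:spread}. The set $U_{i,j}\cap F$ lies in $F\cap F^i_{a,j}$, which has smaller rank than $F^i_{a,j}$. Since $\e s_i\ge m$, we get $P_{i,j,a}(x)\ge(3\e s_i-m)^m\ge(2\e s_i)^m$. This contradicts $\Phi(x)<1$, so \eqref{eq:spread} holds.

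\medskip
\noindent\emph{Step 2. Bound the degrees.}
\smallskip

Fix $i$ and drop it from the notation. A \emph{crossing tuple} is a member of $U_1\times\dots\times U_k$. Let $u\in U_j$. Since $u\in G_j$, there is an ordered edge $e$ that fits the shape and has $e(j)=u$. For each $t\ne j$ in turn, we replace $e(t)$ by a vertex of $U_t$ so that we still have an edge.

By Fact~\ref{fact:swap}, the new vertex only has to avoid one flat of each $\cM_a$. That flat misses $e(t)\in F_{a,t}$, so \eqref{eq:spread} applies to it. Thus each replacement can be made in at least $(1-3q\e)s$ ways. As $3q\e=1/(2k^2)$, we have $(1-3q\e)^{k-1}\ge1-1/(2k)$. Therefore at most $s^{k-1}/(2k)$ crossing tuples containing $u$ are not edges.

\medskip
\noindent\emph{Step 3. Match the sets.}
\smallskip

Partition $U_1\cup\dots\cup U_k$ arbitrarily into $s$ crossing tuples, and suppose that one of them, $g_0$, is not an edge. For distinct other tuples $g_1,\dots,g_{k-1}$ of the partition, define crossing tuples $g_1',\dots,g_k'$ by
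\[
g_j'(j+t):=g_t(j+t)\qquad(0\le t<k),
\]
where positions are read modulo $k$. These tuples partition the vertices of $g_0,\dots,g_{k-1}$.

The tuple $g_j'$ contains $g_0(j)$ and determines the sequence $g_1,\dots,g_{k-1}$. By Step~2, at most $k\cdot s^{k-1}/(2k)=s^{k-1}/2$ sequences make some $g_j'$ a non-edge. Since $s\ge2k^2$, the total number of sequences is
\[
(s-1)\cdots(s-k+1)\ge\Big(1-\frac{k^2}{2s}\Big)s^{k-1}\ge\frac34s^{k-1}.
\]
So exhaustive search finds a sequence for which all $g_j'$ are edges. Replacing $g_0,\dots,g_{k-1}$ by $g_1',\dots,g_k'$ reduces the number of non-edges in the partition. After at most $s$ replacements we have a matching of size $s$. Doing this for every shape proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Take an optimal fractional matching with rational weights, and let $D$ be a common denominator. It gives a list of $D\nu^*(H)$ edges that covers each vertex at most $D$ times. Order these edges arbitrarily, and split the list into at most $m$ generic lists by Lemma~\ref{lem:generic}. Discard the lists with fewer than $Ds_0$ members, and apply Fact~\ref{fact:plan} to the others with $W=V$. Each list $B$, whether discarded or not, contributes at least $|B|/D-s_0$ to the value of the plan. Lemma~\ref{lem:plan} now gives
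\[
\nu(H)\ge\nu^*(H)-ms_0\ge\nu^*(H)-m^3.
\]

For the algorithm, we go through all pairs consisting of a matching $M_0$ with at most $ms_0$ edges and a plan. There are at most $(n+1)^{qk^2+1}$ shapes, so there are $n^{m^{O(1)}}$ such pairs. Whenever the plan is feasible on $V\setminus V(M_0)$, we extend $M_0$ by the matching from Lemma~\ref{lem:plan}. We output the largest matching found.

To see that the output is optimal, split a maximum matching into at most $m$ generic lists by Lemma~\ref{lem:generic}. Let $M_0$ be the union of those with fewer than $s_0$ edges. By Fact~\ref{fact:plan} with $D=1$, the other lists give a plan of value $\nu(H)-|M_0|$ that is feasible on $V\setminus V(M_0)$. The algorithm examines this pair, and so it finds a matching of size $\nu(H)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS}
A.~A. Ageev and M.~I. Sviridenko.
Pipage rounding: a new method of constructing algorithms with proven performance guarantee.
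{\em J. Comb. Optim.}, 8:307--328, 2004.

\bibitem{AB}
R.~Aharoni and E.~Berger.
The intersection of a matroid and a simplicial complex.
{\em Trans. Amer. Math. Soc.}, 358:4895--4917, 2006.

\bibitem{Alon}
N.~Alon.
Covering graphs by the minimum number of equivalence relations.
{\em Combinatorica}, 6:201--206, 1986.

\bibitem{AMPSZ}
S.~Arndt, B.~Moseley, K.~Pruhs, C.~Swamy, and M.~Zlatin.
Approximation algorithms for matroid-intersection coloring with applications to Rota's basis conjecture.
{\em arXiv:2604.03735}.

\bibitem{BCK}
K.~B\'erczi, G.~Cs\'aji, and T.~Kir\'aly.
On the complexity of packing rainbow spanning trees.
{\em Discrete Math.}, 346(4):113297, 2023.

\bibitem{BS}
K.~B\'erczi and T.~Schwarcz.
Complexity of packing common bases in matroids.
{\em Math. Program.}, 188:1--18, 2021.

\bibitem{BSY}
K.~B\'erczi, T.~Schwarcz, and Y.~Yamaguchi.
List colouring of two matroids through reduction to partition matroids.
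{\em arXiv:1911.10485}.

\bibitem{BG}
E.~Berger and H.~Guo.
Coloring the intersection of two matroids.
{\em arXiv:2407.09160}.

\bibitem{DM}
J.~Davies and C.~McDiarmid.
Disjoint common transversals and exchange structures.
{\em J. London Math. Soc. (2)}, 14:55--62, 1976.

\bibitem{DH}
D.~E. Daykin and R.~H\"aggkvist.
Degrees giving independent edges in a hypergraph.
{\em Bull. Austral. Math. Soc.}, 23(1):103--109, 1981.

\bibitem{Ed}
J.~Edmonds.
Lehman's switching game and a theorem of Tutte and Nash-Williams.
{\em J. Res. Nat. Bur. Standards Sect. B}, 69B:73--77, 1965.

\bibitem{EHK}
F.~Eisenbrand, C.~Hunkenschr\"oder, and K.-M. Klein.
Faster algorithms for integer programs with block structure.
In {\em Proceedings of ICALP}, 2018.

\bibitem{FGPPS}
F.~V. Fomin, P.~A. Golovach, F.~Panolan, G.~Philip, and S.~Saurabh.
Diverse collections in matroids and graphs.
{\em arXiv:2101.04633}.

\bibitem{GJ}
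M.~R. Garey and D.~S. Johnson.
{\em Computers and Intractability}.
W.~H. Freeman, 1979.

\bibitem{GS}
V.~S. Grinberg and S.~V. Sevast'yanov.
Value of the Steinitz constant.
{\em Funct. Anal. Appl.}, 14:125--126, 1980.

\bibitem{Han}
J.~Han.
Decision problem for perfect matchings in dense $k$-uniform hypergraphs.
{\em Trans. Amer. Math. Soc.}, 369(7):5197--5218, 2017.

\bibitem{HKL}
N.~J.~A. Harvey, T.~Kir\'aly, and L.~C. Lau.
On disjoint common bases in two matroids.
{\em SIAM J. Discrete Math.}, 25(4):1792--1803, 2011.

\bibitem{HO}
N.~J.~A. Harvey and N.~Olver.
Pipage rounding, pessimistic estimators and matrix concentration.
In {\em Proceedings of SODA}, 2014.

\bibitem{HKK}
F.~H\"orsch, T.~Kaiser, and M.~Kriesell.
Rainbow bases in matroids.
{\em arXiv:2206.10322}.

\bibitem{HW}
C.-C. Huang and J.~Ward.
FPT-algorithms for the $\ell$-matchoid problem with a coverage objective.
{\em SIAM J. Discrete Math.}, 37(2):1053--1078, 2023.

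\bibitem{KKM}
P.~Keevash, F.~Knox, and R.~Mycroft.
Polynomial-time perfect matchings in dense hypergraphs.
{\em Adv. Math.}, 269:265--334, 2015.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi.
Perfect matchings in large uniform hypergraphs with large minimum collective degree.
{\em J. Combin. Theory Ser. A}, 116(3):613--636, 2009.

\end{thebibliography}

\end{document}
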